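\documentclass[a4paper, abstract, 11pt]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[description]{font={\normalfont\scshape}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\NPPP}{\NP^{\PP}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bzero}{\mathbf{0}}
\DeclareMathOperator{\val}{val}

\title{The Computational Complexity of Finding Relevant Inputs: A Short Proof}
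\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a Boolean formula and an assignment, can we freeze at most $k$ variables so that the
value of the formula survives a randomisation of the others with probability at least
$\delta$? W\"aldchen, Macdonald, Hauch and Kutyniok proved that this question is
$\NPPP$-complete for $\delta\in[\frac12,1)$.

We give a short proof, valid for $\delta\in(0,1)$, that uses a single reduction from
\textsc{E-Maj-Sat}. Existential variables are replaced by disjunctions and random variables
by parities. One averaging identity then deals with all sets of frozen variables at once.

The same identity yields their inapproximability theorem. It also shows that, without a
probability gap, approximating the smallest size of such a set for a formula in $d$ variables
within a factor $d^{1-\alpha}$ is $\NPPP$-hard.
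\end{abstract}

\section{Introduction}\label{sec:introduction}

Many tasks in reasoning under uncertainty combine a choice with a count: one looks for a plan
or a hypothesis whose probability of success passes a threshold. The class $\NPPP$ captures
this combination, and \textsc{E-Maj-Sat} is its standard complete problem \cite{LGM}.

W\"aldchen, Macdonald, Hauch and Kutyniok \cite{WMHK19,WMHK21} found a task of this kind in
the interpretation of classifiers. They explain a prediction by a small set of input
variables which, once frozen, make that prediction likely when the other variables are drawn
at random. Their main theorem states that deciding the existence of such a set is
$\NPPP$-complete for Boolean formulas. Since ReLU networks can simulate formulas, the hardness
carries over to neural networks.

The proof in \cite{WMHK19} passes through two intermediate problems and three reductions. In
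two of these, an arbitrary set of frozen variables has to be brought into a normal form by a
case analysis. Two further lemmas, proved in three appendices, move the probability threshold.

We show that neither the normal forms nor the intermediate problems are needed. Suppose that
the random variables of an \textsc{E-Maj-Sat} instance are out of reach of the frozen set.
Then every frozen set, however it is chosen, merely selects a probability distribution on the
existential variables, and no distribution does better than the best single assignment.
Moving the threshold takes only a comparison of a random integer with two constants.

Section~\ref{sec:problem} states the problem and names the origins of our ingredients.
Section~\ref{sec:complexity} contains the whole proof of the completeness theorem. The only
result it imports is the completeness of \textsc{E-Maj-Sat}. Section~\ref{sec:variations} is
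not needed for that proof, and draws consequences for approximation.

\paragraph{Notation}
Boolean functions are given as formulas over AND, OR and NOT, although everything below also
holds for circuits. We write $[d]=\{1,\dots,d\}$, $\bx_S=(x_i)_{i\in S}$, and $\bzero$ for an
all-zero vector. Probabilities refer to independent uniform bits, and $P(\Phi)$ abbreviates
$P(\Phi=1)$. A vector $\bw\in\bits^n$ is identified with the integer in $\{0,\dots,2^n-1\}$
that it represents in binary, and $[\bw<t]$ is the truth value of the inequality. Hardness
refers to polynomial-time many-one reductions.

\section{Problem Formulation}\label{sec:problem}

The following two definitions are those of \cite{WMHK19}.

\begin{definition}
A set $S\subseteq[d]$ is \emph{$\delta$-relevant} for a formula $\Phi$ in $d$ variables and an
assignment $\bx\in\bits^d$ if
\[
  P_\by\bigl(\Phi(\by)=\Phi(\bx)\bigm|\by_S=\bx_S\bigr)\geq\delta .
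\]
\end{definition}

\begin{definition}
For a fixed threshold $\delta$, \textsc{Relevant-Input} is the following problem.
\begin{description}
  \item[Given:] A formula $\Phi$ in $d$ variables, $\bx\in\bits^d$, and $k\in[d]$.
  \item[Decide:] Is some set of size at most $k$ $\delta$-relevant for $\Phi$ and $\bx$?
\end{description}
\end{definition}

We call $\delta$ \emph{efficiently computable} if $\lceil\delta2^n\rceil$ can be computed in
time polynomial in $n$. Every rational number qualifies. This assumption is implicit in
\cite{WMHK19}, whose Appendix~B computes with the same integer. Some assumption of this kind
is unavoidable, as Remark~\ref{rem:threshold} shows.

\subsection{Related Works}

The closest work is \cite{WMHK19} itself, with its journal version \cite{WMHK21}. Both of our
substitutions have precursors there. Replacing a variable by a long conjunction, which is dual
to our disjunction, is the device behind the reduction from \textsc{Sat} in
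\cite[Section~4.2]{WMHK19}. Kozachinskiy \cite{Koz} later isolated this step. The third
reduction in \cite[Section~3.1]{WMHK19} protects each random variable by a parity of three
bits, with additional clauses that use up almost all of the budget $k$. We make the parities
longer than the budget and drop the clauses. Similar substitutions are familiar from work on
shortest implicants \cite{Umans}, which correspond to the case $\delta=1$.

Shifting a counting threshold by adding a prescribed number of accepting outcomes is a
standard technique for $\PP$ \cite{Simon,Gill}. Arenas, Barcel\'o, Romero and Subercaseaux
\cite{ABRS} use a gadget of prescribed acceptance probability in their proof of $\NP$-hardness
for decision trees. More recently, Koriche, Lagniez and Tran \cite{KLT} obtained
$\NPPP$-hardness for explanations by sparse linear functions, again on the basis of
\textsc{E-Maj-Sat}.

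Our contribution is the way these ingredients are combined in Lemma~\ref{lem:substitution},
which makes the rest of the original construction unnecessary. We are not aware of an earlier
proof along these lines, or of an earlier statement of the last part of
Theorem~\ref{thm:gap}.

\section{Computational Complexity Analysis}\label{sec:complexity}

The following theorem contains the main theorem of \cite{WMHK19}, which is stated there for
$\delta\in[\frac12,1)$. Smaller thresholds require no extra work.

\begin{theorem}\label{thm:main}
Let $\delta\in(0,1)$ be efficiently computable. Then \textsc{Relevant-Input} is
$\NPPP$-complete.
\end{theorem}

Hardness is proved in Section~\ref{sec:hard} and membership in Section~\ref{sec:contained}.

\subsection{\textsc{Relevant-Input} is \texorpdfstring{$\NPPP$}{NP\^{}PP}-hard}\label{sec:hard}

We start from the following problem, which Littman, Goldsmith and Mundhenk proved to be
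$\NPPP$-complete \cite[Theorem~15]{LGM}.

\begin{definition}
\textsc{E-Maj-Sat} is the following problem.
\begin{description}
  \item[Given:] A formula $\Phi(\ba,\br)$ with $\ba\in\bits^q$ and $\br\in\bits^m$, where
    $q\geq1$ and $m\geq0$.
  \item[Decide:] Is there an $\ba$ with $P_\br(\Phi(\ba,\br))>\frac12$?
\end{description}
\end{definition}

The reduction has two tasks. Freezing variables must amount to choosing $\ba$ while $\br$
stays random, and the threshold $\frac12$ must become $\delta$. We use parities for the first
task and comparisons for the second. Both have small formulas.

\begin{remark}\label{rem:size}
Applying $f\oplus g=(f\wedge\neg g)\vee(\neg f\wedge g)$ along a balanced tree gives a formula
of size $O(n^2)$ for the parity of $n$ bits. For $0\leq t<2^n$, the comparison $[\bw<t]$ has a
formula of size $O(n)$. Indeed, split off the leading bits, $\bw=(w_1,\bw')$ and $t=(t_1,t')$.
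Then $[\bw<t]$ equals $\neg w_1\vee[\bw'<t']$ if $t_1=1$ and $\neg w_1\wedge[\bw'<t']$ if
$t_1=0$, where the comparison of empty strings is false.
\end{remark}

For a formula $F(\ba,\bz)$ with $\ba\in\bits^q$ and $\bz\in\bits^N$, let
\[
  \val(F)=\max_{\ba}\;P_\bz\bigl(F(\ba,\bz)\bigr).
\]
Given integers $L,M\geq1$, we obtain a formula $F_{L,M}$ by substituting a block of new
variables for each variable of $F$:
\[
  a_i=u_{i,1}\vee\dots\vee u_{i,L}\quad(i\in[q]),
  \qquad
  z_j=v_{j,0}\oplus\dots\oplus v_{j,M}\quad(j\in[N]).
\]
It has $d=qL+N(M+1)$ variables. By Remark~\ref{rem:size}, it can be written down in time
polynomial in $d$ and the size of $F$.

\begin{lemma}\label{lem:substitution}
Let $F(\bzero,\bzero)=1$ and $\theta\in[0,1]$. For the formula $F_{L,M}$ and the assignment
$\bzero$ the following hold.
\begin{enumerate}[label=(\roman*)]
  \item If $\val(F)<\theta$, then no set of size at most $M$ is $\theta$-relevant.
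  \item If $\val(F)\geq\theta+q2^{-L}$, then some set of size at most $qL$ is
    $\theta$-relevant.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $F_{L,M}(\bzero)=1$, a set $S$ is $\theta$-relevant exactly if
$P(F_{L,M}(\by)\mid\by_S=\bzero)\geq\theta$. Suppose that $S$ contains no parity block
entirely. Conditioned on $\by_S=\bzero$, the blocks are independent and every parity block
still contains a uniform bit. So $\bz$ is uniform and independent of $\ba$, and
\begin{equation}\label{eq:average}
  P\bigl(F_{L,M}(\by)\bigm|\by_S=\bzero\bigr)
  =\sum_{\bb\in\bits^q}P(\ba=\bb\mid\by_S=\bzero)\;P_\bz\bigl(F(\bb,\bz)\bigr).
\end{equation}

(i) A set of size at most $M$ cannot contain a parity block, so \eqref{eq:average} applies.
Its right-hand side is an average of numbers that are at most $\val(F)<\theta$.

(ii) Let $\bb$ attain $\val(F)$, and let $S$ be the union of the blocks of those $a_i$ with
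$b_i=0$. Then $|S|\leq qL$. Given $\by_S=\bzero$, these $a_i$ are $0$, and each of the others
is $1$ except with probability $2^{-L}$. Hence $\ba=\bb$ with probability at least
$1-q2^{-L}$, and \eqref{eq:average} is at least
$(1-q2^{-L})\val(F)\geq\val(F)-q2^{-L}\geq\theta$.
\end{proof}

It remains to choose $F$. We let $\Phi$ decide whether to toss a coin with bias somewhat above
$\delta$ or one with bias somewhat below it.

\begin{lemma}\label{lem:hard}
For efficiently computable $\delta\in(0,1)$ we have
$\textsc{E-Maj-Sat}\preceq_p\textsc{Relevant-Input}$.
\end{lemma}

\begin{proof}
Fix an integer constant $c$ with $2^c\min\{\delta,1-\delta\}\geq4$. Given an instance
$\Phi(\ba,\br)$, put
\[
  n=m+c,\qquad s=2^{m+1},\qquad T=\lceil\delta2^n\rceil-1 .
\]
Then $T<\delta2^n\leq T+1$ and $2s\leq\delta2^n\leq2^n-2s$, so $0<T-s<T+s<2^n$. With new
variables $\bw\in\bits^n$ and $\bz=(\br,\bw)$, define
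\[
  F(\ba,\bz)=[\bw<T-s]\vee\bigl(\Phi(\ba,\br)\wedge[\bw<T+s]\bigr).
\]
We have $F(\bzero,\bzero)=1$ because $T-s>0$. Writing $p(\ba)=P_\br(\Phi(\ba,\br))$, we get
\begin{equation}\label{eq:coin}
  2^n\,P_\bz\bigl(F(\ba,\bz)\bigr)
  =\bigl(1-p(\ba)\bigr)(T-s)+p(\ba)(T+s)
  =T+s\bigl(2p(\ba)-1\bigr).
\end{equation}
Put $L=n+q$ and $k=qL$. The reduction outputs $(F_{L,k},\bzero,k)$, which takes polynomial
time.

\paragraph{Necessity:}
Suppose that $p(\ba)>\frac12$ for some $\ba$. Then $2p(\ba)-1$ is a positive integer multiple
of $2^{-m}$, so \eqref{eq:coin} gives
\[
  \val(F)\geq(T+2)2^{-n}\geq\delta+2^{-n}\geq\delta+q2^{-L}.
\]
By Lemma~\ref{lem:substitution}(ii), some set of size at most $k$ is $\delta$-relevant.

\paragraph{Sufficiency:}
Suppose that $p(\ba)\leq\frac12$ for all $\ba$. Then \eqref{eq:coin} gives
$\val(F)\leq T2^{-n}<\delta$. By Lemma~\ref{lem:substitution}(i), no set of size at most $k$
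is $\delta$-relevant.
\end{proof}

\subsection{\textsc{Relevant-Input} is contained in \texorpdfstring{$\NPPP$}{NP\^{}PP}}
\label{sec:contained}

\begin{lemma}\label{lem:contained}
For efficiently computable $\delta\in(0,1)$, \textsc{Relevant-Input} belongs to $\NPPP$.
\end{lemma}

\begin{proof}
We can guess a set $S$ with $|S|\leq k$, so it suffices to test $\delta$-relevance in $\PP$.
Let $n=d-|S|$ and $t=\lceil\delta2^n\rceil\in[2^n]$. Let $C$ count the assignments $\by$ with
$\by_S=\bx_S$ and $\Phi(\by)=\Phi(\bx)$. Then $S$ is $\delta$-relevant exactly if $C\geq t$.

Toss a fair coin. On heads, draw a uniform $\by$ with $\by_S=\bx_S$ and accept if
$\Phi(\by)=\Phi(\bx)$. On tails, draw a uniform $\bw\in\bits^n$ and accept if $\bw\geq t-1$.
The acceptance probability is $(C+2^n-t+1)/2^{n+1}$, which exceeds $\frac12$ exactly if
$C\geq t$.
\end{proof}

Lemmas~\ref{lem:hard} and~\ref{lem:contained} prove Theorem~\ref{thm:main}.

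\begin{remark}\label{rem:threshold}
The theorem cannot hold for all real $\delta$. For $1\leq t<2^n$, take the formula $[\bw<t]$
and replace each bit of $\bw$ by a parity of two new variables. With $\bx=\bzero$ and $k=1$,
this is a \emph{Yes}-instance exactly if $t\geq\delta2^n$. An algorithm for
\textsc{Relevant-Input} thus determines $\lceil\delta2^n\rceil$, and the problem is
undecidable when $\delta$ is not computable.
\end{remark}

\section{Variations of the Problem Formulation}\label{sec:variations}

The second main theorem of \cite{WMHK19} allows a gap $\gamma$ in the probability and a gap in
the size of the set. It also follows from Lemma~\ref{lem:substitution}, because $M$ can be
increased without affecting part~(ii). For $\gamma=0$ we obtain a stronger conclusion.

\begin{theorem}\label{thm:gap}
Fix $\delta\in(0,1)$, $\gamma\in[0,\delta)$ and $\alpha\in(0,1)$. Given a formula in $d$
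variables, an assignment and $k\in[d]$, it is $\NP$-hard to distinguish the following cases.
\begin{description}
  \item[Yes:] Some set of size at most $k$ is $\delta$-relevant.
  \item[No:] No set of size at most $d^{1-\alpha}k$ is $(\delta-\gamma)$-relevant.
\end{description}
If $\gamma=0$ and $\delta$ is efficiently computable, distinguishing them is $\NPPP$-hard.
\end{theorem}

\begin{proof}
For the first claim, let $\Phi(\ba)$ be a \textsc{Sat} instance in $q$ variables. Fix positive
integer constants $N$ and $c$ with $2^{-N}<\delta-\gamma$ and $2^{-c}\leq1-\delta$. Put
$F(\ba,\bz)=\Phi(\ba)\vee[\bz<1]$ with $\bz\in\bits^N$, and $L=q+c$. Then $\val(F)$ is $1$ if
$\Phi$ is satisfiable and $2^{-N}$ otherwise. For the second claim, take $F$ and $L$ from the
proof of Lemma~\ref{lem:hard}, so that $N=m+n$.

In both cases $F(\bzero,\bzero)=1$, \emph{Yes}-instances give $\val(F)\geq\delta+q2^{-L}$, and
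\emph{No}-instances give $\val(F)<\delta-\gamma$. Output $(F_{L,M},\bzero,k)$ with $k=qL$ and
$M=(3Nk)^{\lceil1/\alpha\rceil}$, which is polynomially bounded. Since $d=k+N(M+1)\leq3NM$, we
have
\[
  d^{1-\alpha}k\leq3Nk\,M^{1-\alpha}\leq M .
\]
Now apply Lemma~\ref{lem:substitution}(ii) with $\theta=\delta$ and
Lemma~\ref{lem:substitution}(i) with $\theta=\delta-\gamma$.
\end{proof}

In the problem \textsc{Min-Gapped-Relevant-Input} of \cite{WMHK19}, a \emph{solution} is a
number $\ell$ such that some set of size $\ell$ is $(\delta-\gamma)$-relevant and no smaller
set is $\delta$-relevant. An algorithm has \emph{approximation factor} $\rho$ if its output
always lies in $[\ell,\rho\ell]$ for some solution $\ell$.

\begin{corollary}
For $\delta,\gamma,\alpha$ as above, a polynomial-time algorithm for
\textsc{Min-Gapped-Relevant-Input} with approximation factor $d^{1-\alpha}$ implies
$\mathsf{P}=\NP$. If $\gamma=0$ and $\delta$ is efficiently computable, it implies
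$\mathsf{P}=\NPPP$.
\end{corollary}

\begin{proof}
Run the algorithm on the instances just constructed. In the \emph{Yes} case every solution is
at most $k$, so the output is at most $d^{1-\alpha}k\leq M$. In the \emph{No} case every
solution exceeds $M$ by Lemma~\ref{lem:substitution}(i), and so does the output.
\end{proof}

\section{Conclusion}

Both main theorems of \cite{WMHK19} follow from one substitution. A long disjunction is a bit
that the frozen set controls up to a small error, and a long parity is a bit that it cannot
influence. Finding a relevant set then amounts to choosing the first kind of bit against the
randomness of the second, which is the task posed by \textsc{E-Maj-Sat}. Lengthening the
parities shows that, for an exact threshold, even a very coarse approximation of the set size
retains the full $\NPPP$-hardness.

\small
\begin{thebibliography}{9}

\bibitem{ABRS}
M.~Arenas, P.~Barcel\'o, M.~Romero, and B.~Subercaseaux.
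On computing probabilistic explanations for decision trees.
\emph{Advances in Neural Information Processing Systems}, 35:28695--28707, 2022.
arXiv:2207.12213.

\bibitem{Gill}
J.~Gill.
Computational complexity of probabilistic Turing machines.
\emph{SIAM Journal on Computing}, 6(4):675--695, 1977.

\bibitem{KLT}
F.~Koriche, J.-M.~Lagniez, and C.~Tran.
Probabilistic linear explanations.
arXiv:2609.19077, 2026.

\bibitem{Koz}
A.~Kozachinskiy.
Inapproximability of sufficient reasons for decision trees.
arXiv:2304.02781, 2023.

\bibitem{LGM}
M.~L. Littman, J.~Goldsmith, and M.~Mundhenk.
The computational complexity of probabilistic planning.
\emph{Journal of Artificial Intelligence Research}, 9:1--36, 1998.
arXiv:cs/9808101.

\bibitem{Simon}
J.~Simon.
\emph{On Some Central Problems in Computational Complexity}.
PhD thesis, Cornell University, 1975.

\bibitem{Umans}
C.~Umans.
On the complexity and inapproximability of shortest implicant problems.
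In \emph{Automata, Languages and Programming (ICALP)}, LNCS 1644. Springer, 1999.

\bibitem{WMHK19}
S.~W\"aldchen, J.~Macdonald, S.~Hauch, and G.~Kutyniok.
The computational complexity of understanding network decisions.
arXiv:1905.09163, 2019.

\bibitem{WMHK21}
S.~W\"aldchen, J.~Macdonald, S.~Hauch, and G.~Kutyniok.
The computational complexity of understanding binary classifier decisions.
\emph{Journal of Artificial Intelligence Research}, 70:351--387, 2021.

\end{thebibliography}
\end{document}
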